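\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\oU}{{\overline U}}
\newcommand{\whU}{{\widehat U}}
\newcommand{\wtK}{{\widetilde K}}
\newcommand{\wtL}{{\widetilde L}}
\newcommand{\wtx}{{\widetilde x}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Transverse Cantor foliations without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, Hurder and Lukina showed that a minimal matchbox manifold carries a foliation by Cantor sets transverse to its leaves. Their proof rests on a transversely stable leafwise triangulation. We give a short proof which uses neither a triangulation nor a Riemannian metric. A leafwise immersion in Euclidean space is corrected, one chart at a time, until it is locally independent of the transverse coordinate. The transverse foliation then consists of the fibers of an explicit map. We obtain the branched manifold quotient, the bundle structure in the equicontinuous case, and the Big Box theorem.
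\end{abstract}

\maketitle

\section{Introduction and Main Theorems}\label{sec-intro}

A \emph{matchbox manifold} of dimension $n$ is a continuum $\fM$ covered by charts of the form $\mR^n\times\fT$, where $\fT$ is totally disconnected and the changes of coordinates are smooth along $\mR^n$. Its path components are $n$-manifolds, the leaves of a foliation $\F$, and $\fM$ is \emph{minimal} when all of them are dense. Each chart is also partitioned into the ``verticals'' $\{\xi\}\times\fT$, but the verticals of overlapping charts will in general disagree.

The main result of Clark, Hurder and Lukina in \cite{CHL2013} is that for minimal $\fM$ this disagreement can be removed, so that $\fM$ has a \emph{transverse Cantor foliation} $\cH$. The purpose of this paper is to give a short and self-contained proof.

In the classical examples $\cH$ comes with the space. For the expanding attractors of Williams \cite{Williams1974} it is cut out by the local stable manifolds. For tiling spaces it is carried along by the translation action, and it underlies their presentation as inverse limits \cite{AP1998,Sadun2003}. In dimension one, a transversal can be moved along the leaves, which gives the Long Box Lemma \cite{FO1996}.

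The general constructions known to us all begin by triangulating the leaves. In \cite{CHL2013} the triangulation is the Delaunay complex of a net, and most of that paper is devoted to the estimates which keep its combinatorics constant in the transverse direction. The sequel \cite{CHL2014} assembles the branched quotients when $\F$ has no holonomy. Alcalde Cuesta, Lozano Rojo and Macho Stadler \cite{ALM2011} decompose $\fM$ into boxes over simplices, by a foliated version of the triangulation theorem for smooth manifolds. Lozano Rojo \cite{LR2013} deduces from their theorem an inverse limit presentation, with no hypothesis of minimality or on the holonomy. Thus what is new below is the proof, and not the generality of the statements.

Throughout, we exclude the trivial case where $\fM$ is a closed manifold, which has no Cantor transversals. We call $\fM$ \emph{perfect} if its transversals have no isolated points. Minimal matchbox manifolds are perfect, by Lemma~\ref{lem-perfect}. The three theorems which follow contain Theorems~1.1, 1.3 and 1.4 of \cite{CHL2013}.

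\begin{thm}\label{thm-bundle}
Let $\fM$ be an equicontinuous matchbox manifold and let $\e>0$. Then $\fM$ has a transverse Cantor foliation $\cH$, with leaves of diameter less than $\e$, such that $\fM/\cH$ is a closed smooth $n$-manifold and $\fM\to\fM/\cH$ is a Cantor bundle.
\end{thm}

Write $L_x$ for the leaf of $\F$ through $x$, and $\iota\colon\wtL_x\to L_x$ for its holonomy covering.

\begin{defn}\label{def-base}
A set $K_x$ with $x\in K_x\subset L_x$ is a \emph{proper base} if there is a compact connected set $\wtK_x\subset\wtL_x$ which $\iota$ maps bijectively onto $K_x$.
\end{defn}

In \cite{CHL2013} the set $K_x$ is also required to be a union of plaques. We will not need this.

\begin{thm}[Big Box]\label{thm-box}
Let $\fM$ be a perfect matchbox manifold, for example a minimal one, and let $K_x$ be a proper base. Then there are a clopen transversal $V_x$ containing $x$ and an embedding $\Phi\colon K_x\times V_x\to\fM$, with $\Phi(y,x)=y$, which takes each $K_x\times\{v\}$ into a leaf of $\F$ and each $\{y\}\times V_x$ onto a Cantor transversal. Moreover, $\Phi$ extends to an open embedding over a neighborhood of $K_x$ in $L_x$.
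\end{thm}

\begin{thm}\label{thm-main}
Let $\fM$ be a perfect matchbox manifold, for example a minimal one, and let $\e>0$. Then $\fM$ has a transverse Cantor foliation $\cH$, with leaves of diameter less than $\e$, such that $\fM/\cH$ is a compact smooth branched $n$-manifold.
\end{thm}

Branched manifolds are understood in the sense of Williams; see Definition~\ref{def-branched}. Letting $\e$ tend to zero recovers inverse limit presentations as in \cite{ALM2011,ClarkHurder2013,CHL2014,LR2013}.

\begin{cor}\label{cor-limit}
A perfect matchbox manifold is an inverse limit of compact branched manifolds, with bonding maps which are the identity in local coordinates. An equicontinuous matchbox manifold is an inverse limit of closed manifolds under covering maps of degree greater than one.
\end{cor}

\section{Overview of proof}\label{sec-overview}

The danger in adjusting the verticals one chart at a time is that each adjustment may destroy the agreement already reached. To avoid this, we record the leaf coordinates of all the charts in a single map $f\colon\fM\to\mR^{n\nu}$, and we adjust $f$. In a chart with coordinates $(\xi,t)$, we replace
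$$
f(\xi,t)\qquad\text{by}\qquad f(\xi,r(t)),
$$
where $r$ is a locally constant map close to the identity, and we cut off this change near the edge of the chart. The new map is locally independent of $t$ in the middle of the chart. On a compact set where $f$ already had this property, nothing changes at all. The only estimate required is that the correction tends to zero, with its first leafwise derivatives, as $r$ tends to the identity. After one pass through the charts, the verticals agree.

Section~\ref{sec-concepts} fixes the definitions and proves three elementary lemmas. Section~\ref{sec-flat} carries out the argument just described, which takes the place of the triangulation theorems of \cite{ALM2011,CHL2013}. Section~\ref{sec-cantor} writes down a map $p$ whose fibers are the leaves of $\cH$, and section~\ref{sec-proofs} deduces the theorems. The triangulations themselves, and the stability estimates for them in \cite{CHL2013}, are neither used nor reproved.

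Several ingredients have familiar sources. Successive cut-off corrections are the usual pattern for smoothing theorems \cite[Chapter~2]{Hirsch1976}, and Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN2020} use them to merge nearly compatible disks into a submanifold. Approximation by transversely locally constant functions is standard for tiling spaces \cite{Kellendonk2008}, where the verticals are given in advance. The map $p$ is the formula commonly used to embed a compact manifold in Euclidean space. The equivalence relation in the proof of Theorem~\ref{thm-bundle} is a version of the orbit coding of Thomas \cite{Thomas1973} and of Clark and Hurder \cite{ClarkHurder2013}. The proof of Theorem~\ref{thm-box} follows the usual lines of Reeb stability \cite{CandelConlon2000}.

\section{Foliated spaces}\label{sec-concepts}

\subsection{Charts}
Let $\fT$ be a compact totally disconnected metric space. A map from an open subset of $\mR^n\times\fT$ to a Euclidean space is \emph{smooth} if its partial derivatives of all orders in $\xi\in\mR^n$ exist and are continuous in $(\xi,t)$. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for operator norms, and $d$ for the metrics on $\fM$ and on the transversals.

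\begin{defn}\label{def-mm}
A \emph{matchbox manifold} of dimension $n\geq1$ is a compact connected metric space $\fM$ with a maximal atlas of charts $(u,\tau)\colon O\to D\times\fT$, where $O\subset\fM$ and $D\subset\mR^n$ are open and $\fT$ is as above. The changes of coordinates are locally of the form $(\xi,t)\mapsto(\psi(\xi,t),h(t))$, with $\psi$ smooth and $h$ a homeomorphism between open sets.
\end{defn}

We call $u$ a \emph{leaf coordinate} and $\tau$ a \emph{transverse coordinate}. Note that $\tau$ is constant along any path in $O$.

As in \cite[Section~3]{CHL2013}, fix charts $\vp_i=(\lambda_i,\tau_i)\colon\whU_i\to(-2,2)^n\times\fT_i$, for $1\leq i\leq\nu$, such that the sets $U_i=\vp_i^{-1}((-1,1)^n\times\fT_i)$ cover $\fM$, and a plaque of $U_i$ meets at most one plaque of $U_j$. Any such covering will do. It is convenient to identify $(-2,2)^n$ with $\mR^n$ by a diffeomorphism which takes $[-1,1]^n$ to a compact subset $P$ of the open unit ball. Thus
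$$
\vp_i=(\lambda_i,\tau_i)\colon\whU_i\to\mR^n\times\fT_i,\qquad \oU_i=\vp_i^{-1}(P\times\fT_i)\subset\{|\lambda_i|<1\}.
$$

\begin{lemma}\label{lem-perfect}
If $\fM$ is minimal, then no $\fT_i$ has an isolated point.
\end{lemma}
\begin{proof}
The points of $\fM$ whose transverse coordinate is isolated form an open union of leaves. If this set is not empty, then minimality forces its complement to be empty. Then $\fM$ is a closed manifold, which we have excluded.
\end{proof}

\subsection{Holonomy}
Define $h_{j,i}\colon\tau_i(U_i\cap U_j)\to\fT_j$ by $h_{j,i}(\tau_i(x))=\tau_j(x)$. The space $\fM$ is \emph{equicontinuous} if for every $\eta>0$ there is $\kappa>0$ such that every composition $h=h_{i_k,i_{k-1}}\circ\cdots\circ h_{i_1,i_0}$ satisfies $d(h(t),h(t'))<\eta$ for all $t,t'$ in its domain with $d(t,t')<\kappa$.

Covering a path by a chain of charts and composing these maps gives the \emph{holonomy} of the path, a germ of a homeomorphism between transversals at its endpoints. The holonomy covering $\wtL_x$ is characterized by the following property: two paths from $x$ with a common endpoint lift, from a given point over $x$, to paths with a common endpoint exactly when they have the same holonomy. See \cite[Chapters~2 and~11]{CandelConlon2000}.

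\subsection{Two local lemmas}

\begin{lemma}\label{lem-chart}
Let $v\colon\whU_i\to\mR^n$ be smooth and compactly supported, with $\|\partial v/\partial\lambda_i\|<1$ everywhere. Then $(\lambda_i+v,\tau_i)\colon\whU_i\to\mR^n\times\fT_i$ is a chart.
\end{lemma}
\begin{proof}
For each $t$, the map $\xi\mapsto\xi+v(\xi,t)$ is a diffeomorphism of $\mR^n$, by the contraction principle and the inverse function theorem. So $(\xi,t)\mapsto(\xi+v(\xi,t),t)$ is a continuous proper bijection, hence a homeomorphism. The formula for the derivative of an inverse shows that its inverse is smooth.
\end{proof}

\begin{lemma}\label{lem-uniform}
Let $F(\xi,t)$ be a map on $\mR^n\times\fT$ which is independent of $t$ near each point of a compact set $A$. Then there are a neighborhood $N$ of $A$ and $\eta>0$ such that $F(\xi,t')=F(\xi,t)$ whenever $(\xi,t)\in N$ and $d(t,t')<\eta$.
\end{lemma}
\begin{proof}
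Cover $A$ by finitely many sets $D\times V$, with $D$ open and $V$ clopen, on each of which $F$ is independent of $t$. Let $N$ be their union, and let $\eta$ be less than the distance from each $V$ to its complement.
\end{proof}

\section{Flat maps}\label{sec-flat}

Fix smooth compactly supported functions $\beta,\chi\colon\mR^n\to[0,1]$ such that $\beta(\xi)=1$ for $|\xi|\leq4$, $\chi(\xi)=1$ for $|\xi|\leq2$, and $\chi(\xi)>0$ exactly when $|\xi|<3$.

We consider smooth maps $f=(f_1,\ldots,f_\nu)\colon\fM\to(\mR^n)^\nu$. The starting point is the map $f^0$ given by $f^0_i=\beta(\lambda_i)\lambda_i$, extended by zero outside $\whU_i$. For any $f$, define on $\whU_i$
$$
v_i=\beta(\lambda_i)\,(f_i-f_i^0),\qquad u_i=\lambda_i+v_i .
$$

\begin{defn}\label{def-flat}
The map $f$ is \emph{admissible} if $|v_i|<1$ and $\|\partial v_i/\partial\lambda_i\|<1$ on $\whU_i$ for all $i$. It is \emph{flat at $x$} if $f=g\circ u$ near $x$, for some leaf coordinate $u$ and some smooth map $g$.
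\end{defn}

Clearly $f^0$ is admissible. If $f$ is admissible, then $(u_i,\tau_i)\colon\whU_i\to\mR^n\times\fT_i$ is a chart by Lemma~\ref{lem-chart}. Set $Q_i=\{|u_i|\leq3\}$, a compact set. Since $|v_i|<1$, we have $\oU_i\subset\{|u_i|<2\}$ and $Q_i\subset\{|\lambda_i|<4\}$. On this last set $\beta(\lambda_i)=1$, so
\begin{equation}\label{eq-block}
u_i=f_i\quad\text{on a neighborhood of }Q_i .
\end{equation}

\begin{lemma}\label{lem-flat}
If $f$ is admissible and flat at $x\in Q_i$, then $f$ is a function of $u_i$ near $x$.
\end{lemma}
\begin{proof}
Write $f=g\circ u$ near $x$. Then $u_i=g_i\circ u$ near $x$, by \eqref{eq-block}. As $u$ and $u_i$ are both leaf coordinates, $g_i$ is a local diffeomorphism at $u(x)$. Hence $f=g\circ g_i^{-1}\circ u_i$ near $x$.
\end{proof}

Here is the main step.

\begin{prop}\label{prop-flat}
There is an admissible map which is flat at every point of $\fM$.
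\end{prop}
\begin{proof}
Let $f$ be admissible and flat at each point of $A=\oU_1\cup\cdots\cup\oU_{i-1}$. For $i=1$ we can take $f=f^0$. By induction, it suffices to find an admissible map $f'$ which is flat at each point of $A\cup\oU_i$.

Use the coordinates $(\xi,t)=(u_i,\tau_i)$ on $\whU_i$ determined by $f$. Partition $\fT_i$ into finitely many clopen sets of diameter less than $\eta$, and let $r\colon\fT_i\to\fT_i$ collapse each of them to one of its points. Define
\begin{equation}\label{eq-step}
f'(\xi,t)=f(\xi,t)+\chi(\xi)\,\bigl[f(\xi,r(t))-f(\xi,t)\bigr]
\end{equation}
on $\whU_i$, and $f'=f$ outside $Q_i$. This map is smooth. We check that it has the required properties when $\eta$ is small.

For $|\xi|<2$ we have $f'(\xi,t)=f(\xi,r(t))$, and $r$ is locally constant. So $f'$ is flat at each point of $\oU_i$.

By Lemmas~\ref{lem-flat} and~\ref{lem-uniform}, for small $\eta$ the bracket in \eqref{eq-step} vanishes on a neighborhood of the compact set $A\cap Q_i$. Then $f'=f$ on a neighborhood of $A$, so $f'$ is flat at each point of $A$.

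Finally, $f$ and $\partial f/\partial\xi$ are uniformly continuous on $Q_i$. So $f'-f$ and $\partial(f'-f)/\partial\xi$ tend uniformly to zero as $\eta\to0$. By the chain rule, the same holds for $\partial(f'-f)/\partial\lambda_j$ on the compact set $Q_i\cap\operatorname{supp}\beta(\lambda_j)$, for each $j$. Admissibility consists of strict inequalities on the compact sets $\operatorname{supp}\beta(\lambda_j)$, so $f'$ is admissible for small $\eta$.
\end{proof}

\section{Transverse Cantor foliations}\label{sec-cantor}

\subsection{Definitions}
The first definition is \cite[Definition~7.1]{CHL2013}, which we require to hold in every chart of the given covering. The second is the nonsingular case of \cite[Definition~1.0]{Williams1974}.

\begin{defn}\label{def-cantor}
An equivalence relation $\cH$ on $\fM$, with classes $\cH_z$, is a \emph{transverse foliation} if for each $i$ and each $w\in\fT_i$ there are a clopen neighborhood $W\subset\fT_i$ of $w$ and an embedding $\Psi\colon P\times W\to\whU_i$ such that, for all $\zeta\in P$ and $z=\vp_i^{-1}(\zeta,w)$,
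$$
\Psi(\zeta,w)=z,\qquad \Psi(\{\zeta\}\times W)=\cH_z\cap\tau_i^{-1}(W).
$$
It is a \emph{transverse Cantor foliation} if in addition its classes, or \emph{leaves}, are Cantor sets.
\end{defn}

\begin{defn}\label{def-branched}
A compact metrizable space is a \emph{smooth branched $n$-manifold} if it is covered by the interiors of finitely many closed sets $N_a$, each with a continuous map $\pi_a$ to a closed ball in $\mR^n$, such that:
\begin{enumerate}
\item $N_a$ is a finite union of closed sets, each of which $\pi_a$ maps homeomorphically onto the ball;
\item $\pi_b=\alpha_{b,a}\circ\pi_a$ on $N_a\cap N_b$, for a cocycle of diffeomorphisms $\alpha_{b,a}$ between open subsets of $\mR^n$.
\end{enumerate}
\end{defn}

\subsection{The projection}\label{subsec-projection}
Fix $f$ as in Proposition~\ref{prop-flat}. From now on, points of $\whU_i$ are written as $(\xi,t)$ in the chart $(u_i,\tau_i)$.

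Let $\e>0$. By Lemmas~\ref{lem-flat} and~\ref{lem-uniform}, we can partition each $\fT_i$ into finitely many clopen sets $V$ so small that, for $|\xi|\leq3$, the vertical $\{\xi\}\times V$ has diameter less than $\e$ and $f$ is constant on it. Any finer partition has the same properties. For each pair $a=(i,V)$, set
$$
O_a=\{|\xi|<3\}\times V\subset\whU_i,\qquad u_a=u_i|O_a .
$$
These finitely many open sets cover $\fM$. Define a smooth map $p=(p_a)$ from $\fM$ to a Euclidean space by
$$
p_a=\bigl(\chi(u_a),\ \chi(u_a)\,u_a\bigr)\ \text{ on }O_a,\qquad p_a=0\ \text{ elsewhere}.
$$

\begin{prop}\label{prop-p}
The following hold.
\begin{enumerate}
\item If $x\in O_a$ and $p(y)=p(x)$, then $y\in O_a$ and $u_a(y)=u_a(x)$.
\item There is $\eta>0$ such that, in every chart, $p(\xi,t)=p(\xi,t')$ whenever $|\xi|\leq3$ and $d(t,t')<\eta$.
\item There is a cocycle of diffeomorphisms $\alpha_{b,a}\colon u_a(O_a\cap O_b)\to u_b(O_a\cap O_b)$ such that $u_b=\alpha_{b,a}\circ u_a$ on $O_a\cap O_b$.
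\end{enumerate}
\end{prop}
\begin{proof}
(1) The first entry of $p_a$ is positive exactly on $O_a$, and there $u_a$ is the ratio of the two entries.

(2) Let $x\in Q_i$ and $b=(j,V')$. If $x$ is not in the compact set $Q_j\cap\tau_j^{-1}(V')$, then $p_b=0$ near $x$. Otherwise $p_b=(\chi(f_j),\chi(f_j)f_j)$ near $x$, by \eqref{eq-block}. So near $x$ the map $p$ is a function of $f$, and hence of $u_i$ by Lemma~\ref{lem-flat}. Now apply Lemma~\ref{lem-uniform} to $Q_i$.

(3) By the choice of the partition, $f=g\circ u_a$ on $O_a$ for a smooth map $g$. If $b=(j,V')$, then $u_b=f_j=g_j\circ u_a$ on $O_a\cap O_b$. Let $\alpha_{b,a}$ be the restriction of $g_j$. The relations $u_b=\alpha_{b,a}\circ u_a$ show that $\alpha_{a,b}$ is its inverse, and that $\alpha_{c,b}\circ\alpha_{b,a}=\alpha_{c,a}$ on $u_a(O_a\cap O_b\cap O_c)$.
\end{proof}

\begin{lemma}\label{lem-criterion}
Let $\cH$ be an equivalence relation whose classes lie in fibers of $p$. Suppose there is $\delta>0$ such that any two points of a fiber at distance less than $\delta$ are equivalent. Then $\cH$ is a transverse foliation. Each class has diameter less than $\e$, and the class of $(\xi,t)\in U_i$ is $\{\xi\}\times E$ for a clopen set $E\subset\fT_i$.
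\end{lemma}
\begin{proof}
Given $w\in\fT_i$, choose a clopen neighborhood $W$ of diameter less than $\eta$, so small that $\{\xi\}\times W$ has diameter less than $\delta$ for all $|\xi|\leq2$. By Proposition~\ref{prop-p}(2), such a set $\{\xi\}\times W$ lies in one fiber of $p$, hence in one class. By Proposition~\ref{prop-p}(1), this class lies in $\{\xi\}\times V$, where $V$ is the member of the partition containing $w$. So it has diameter less than $\e$, and it meets $\tau_i^{-1}(W)$ exactly in $\{\xi\}\times W$. Therefore
$$
\Psi(\zeta,t)=\bigl(u_i(\vp_i^{-1}(\zeta,w)),\,t\bigr)
$$
satisfies Definition~\ref{def-cantor}. We have also shown that, for $|\xi|\leq2$, the classes meeting $\{\xi\}\times\fT_i$ partition it into open sets. These sets are then clopen.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-main}}
Let $\cH$ be the partition of $\fM$ into the fibers of $p$. By Lemma~\ref{lem-criterion} it is a transverse foliation with leaves of diameter less than $\e$. Each leaf is homeomorphic to a non-empty clopen subset of some $\fT_i$, so it is a Cantor set. As $\fM$ is compact, $\fM/\cH$ is homeomorphic to $p(\fM)$.

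For $a=(i,V)$, let $N_a=p(\{|\xi|\leq2\}\times V)$. By Proposition~\ref{prop-p}(1), $u_a$ descends to a continuous map $\pi_a\colon N_a\to\{|\xi|\leq2\}$. For the same reason, the open sets $\{|\xi|<2\}\times V$ are unions of fibers. They cover $\fM$, so the interiors of the $N_a$ cover $p(\fM)$.

The set $N_a$ is the union of the sheets $p(\{|\xi|\leq2\}\times\{t\})$ for $t\in V$, and $\pi_a$ maps each of them homeomorphically onto the ball. There are only finitely many distinct sheets, by Proposition~\ref{prop-p}(2). Finally, $\pi_b=\alpha_{b,a}\circ\pi_a$ on $N_a\cap N_b$ by Proposition~\ref{prop-p}(1) and~(3). Thus $p(\fM)$ is a smooth branched manifold. \qed

\subsection{Proof of Theorem~\ref{thm-bundle}}
Say that a path $\gamma'$ \emph{shadows} a path $\gamma$ if $p\circ\gamma'=p\circ\gamma$. While $\gamma$ stays in $O_a$, so does $\gamma'$, with the same leaf coordinate as $\gamma$ and with constant transverse coordinate. Hence a shadow of $\gamma$ is determined by its initial point.

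Write $x\approx y$ if every path starting at either of these points has a shadow starting at the other. This is an equivalence relation, and its classes lie in fibers of $p$. Concatenating paths, and using the uniqueness of shadows, we see that
\begin{equation}\label{eq-transport}
\text{if $\gamma'$ shadows $\gamma$ and $\gamma(0)\approx\gamma'(0)$, then $\gamma(1)\approx\gamma'(1)$.}
\end{equation}
Equicontinuity is used only for the next lemma.

\begin{lemma}\label{lem-shadow}
There is $\delta>0$ such that $p(x)=p(y)$ and $d(x,y)<\delta$ imply $x\approx y$.
\end{lemma}
\begin{proof}
Choose $\ell>0$ so that every ball of radius $2\ell$ in $\fM$ lies in some $U_i$. Decrease the constant $\eta$ of Proposition~\ref{prop-p}(2) so that, in every chart, $(\xi,t)$ and $(\xi,t')$ are at distance less than $\ell$ whenever $|\xi|\leq2$ and $d(t,t')<\eta$. Let $\kappa$ correspond to $\eta$ in the definition of equicontinuity. Choose $\delta<\ell$ so that points of $\oU_i$ at distance less than $\delta$ have transverse coordinates at distance less than $\kappa$, for each $i$.

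Let $x,y$ be as in the statement, and let $\gamma$ start at $x$. Choose $0=s_0<\cdots<s_m=1$ and indices $i_k$ so that $U_{i_k}$ contains the $\ell$-neighborhood of $\gamma([s_k,s_{k+1}])$. Suppose that, for some $k<m$, a shadow $\gamma'$ starting at $y$ has been constructed on $[0,s_k]$, with $d(\gamma(s),\gamma'(s))<\ell$. This holds for $k=0$.

Both paths then follow the chain $U_{i_0},\ldots,U_{i_k}$. So one composition of the maps $h_{j,i}$ carries $\tau_{i_0}(x)$ and $\tau_{i_0}(y)$ to $t=\tau_{i_k}(\gamma(s_k))$ and $t'=\tau_{i_k}(\gamma'(s_k))$. Hence $d(t,t')<\eta$. On $[s_k,s_{k+1}]$ we have $\gamma(s)=(\xi(s),t)$ with $|\xi(s)|<2$, and $\gamma'(s_k)=(\xi(s_k),t')$ by Proposition~\ref{prop-p}(1). Setting $\gamma'(s)=(\xi(s),t')$ extends the shadow to $[0,s_{k+1}]$, and keeps it at distance less than $\ell$ from $\gamma$. By induction $\gamma$ has a shadow starting at $y$. The roles of $x$ and $y$ are symmetric.
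\end{proof}

By Lemma~\ref{lem-criterion}, the classes of $\approx$ form a transverse foliation $\cH$ with leaves of diameter less than $\e$. The class of a point $(\xi_0,t_0)\in U_i$ is $\{\xi_0\}\times E$, where $E$ is a clopen subset of a member $V$ of the partition.

Let $|\xi|<3$, and let $\sigma$ be the line segment from $\xi_0$ to $\xi$. Every shadow of $(\sigma,t_0)$ has the form $(\sigma,t)$ with $t\in V$. Applying \eqref{eq-transport} to this path and to its reverse shows that the class of $(\xi,t_0)$ is exactly $\{\xi\}\times E$. Thus
\begin{equation}\label{eq-trivial}
\{|\xi|<3\}\times E
\end{equation}
is an open union of classes, on which the quotient map is the projection to the ball $\{|\xi|<3\}$. These balls are charts for $\fM/\cH$, and the changes of coordinates are restrictions of the maps $\alpha_{b,a}$.

The quotient is Hausdorff. Indeed, classes in different fibers of $p$ are separated by $p$. Distinct classes in the same fiber have the form $\{\xi_0\}\times E$ and $\{\xi_0\}\times E'$ in one chart, with $E\cap E'=\emptyset$, so they are separated by the sets \eqref{eq-trivial}. Hence $\fM/\cH$ is a closed connected smooth manifold, and $\fM\to\fM/\cH$ is a locally trivial bundle.

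It remains to see that the fibers are Cantor sets. If some $\fT_i$ had an isolated point $t$, we could repeat the construction with $\{t\}$ as a member of the partition. One fiber would then be a point, hence all fibers would be points, and $\fM$ would be a closed manifold. So $\fM$ is perfect, and each $E$ is a Cantor set. \qed

\subsection{Proof of Theorem~\ref{thm-box}}
Let $\cH$ be the foliation by fibers of $p$, so that $\cH_x$ is a Cantor transversal through $x$. Let $\wtx\in\wtK_x$ lie over $x$. Cover $\wtK_x$ by the interiors of finitely many compact sets $D_k\subset\wtL_x$, each contained in a lift of a plaque of some $U_{i_k}$.

The projections of all paths from $\wtx$ to $D_k$ have the same holonomy, a germ at $x$ of a map $h_k$ from $\cH_x$ to $\fT_{i_k}$. Choose a clopen neighborhood $V_x\subset\cH_x$ of $x$ which every $h_k$ maps homeomorphically onto a clopen set of diameter less than $\eta$. In the chart of index $i_k$, define
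$$
\Phi_k\colon D_k\times V_x\to\fM,\qquad \Phi_k(z,v)=\bigl(u_{i_k}(\iota(z)),\,h_k(v)\bigr).
$$
Then $\Phi_k(z,x)=\iota(z)$, and $p(\Phi_k(z,v))=p(\iota(z))$ by Proposition~\ref{prop-p}(2).

Let $z\in D_k\cap D_l$. The germs $h_k$ and $h_l$ differ by the change of transverse coordinate at $\iota(z)$. So near $(z,x)$, the maps $\Phi_k$ and $\Phi_l$ have the same $\tau_{i_l}$-coordinate on their common domain. They have the same image under $p$, hence also the same $u_{i_l}$-coordinate, and so they agree there. As $D_k\cap D_l$ is compact, we may shrink $V_x$ so that $\Phi_k=\Phi_l$ on $(D_k\cap D_l)\times V_x$, for all $k$ and $l$.

The maps $\Phi_k$ now define a local homeomorphism $\Phi\colon\Omega\times V_x\to\fM$, where $\Omega$ is an open neighborhood of $\wtK_x$. It is injective on the compact set $\wtK_x\times\{x\}$, and therefore on a neighborhood of this set. Otherwise there would be a sequence of pairs of distinct points with equal images converging to a single point of $\wtK_x\times\{x\}$, contrary to local injectivity. After shrinking $\Omega$ and $V_x$, the map $\Phi$ is thus an open embedding.

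Identify $\Omega$ with $\iota(\Omega)\subset L_x$. By the formula for $\Phi_k$, each $\Phi(\{y\}\times V_x)$ is a clopen subset of $\cH_y$, hence a Cantor transversal. The same formula shows that $\Phi(\cdot,v)$ takes values locally in plaques, so it maps the connected set $K_x$ into a leaf of $\F$. \qed

\subsection{Proof of Corollary~\ref{cor-limit}}
Keep $f$ fixed, and perform the construction of section~\ref{subsec-projection} for $\e=1/k$, with each partition refining the one before. Each component $p_a$ at one stage is a sum of components at the next. So the foliations $\cH_k$ obtained in either Theorem~\ref{thm-main} or Theorem~\ref{thm-bundle} refine one another. The continuous map $\fM\to\varprojlim\fM/\cH_k$ is injective because the diameters of the leaves tend to zero, and it is onto by compactness. It is therefore a homeomorphism.

The bonding maps preserve the coordinates $u_i$. In the equicontinuous case they are local diffeomorphisms of closed connected manifolds, hence coverings. Infinitely many have degree greater than one, since $\fM$ is not a manifold, and we pass to a subsequence. \qed

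\end{document}
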